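\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Pcr}{\mathscr{P}}
\newcommand{\Qcr}{\mathscr{Q}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\bf\Large Sharp minimax estimation of the missing mass\\ in feature allocation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a feature allocation model, the missing mass is the conditional expected number of new features carried by the next observation. We study its minimax mean squared error from $n$ observations of the Bernoulli product model, when the feature probabilities sum to at most $W$. The bounds of Ayed, Battiston, Camerlenghi and Favaro differ by a factor of at least $27$, and their ratio diverges when $W/n\to\infty$. We determine the order of the minimax risk for all $n$ and $W$, and we prove that the risk is asymptotic to $\max\{W/n,\,4W^2/16^n\}$ whenever $nW\to\infty$. This value is attained by explicit linear estimators that do not use $W$. Thus the risk $W/n$ is achievable up to $W=16^n/(4n)$, whereas the Good-Turing estimator is asymptotically minimax only up to $W=n/2$. Below the threshold $16^n/(4n)$ we also find the second-order terms of the minimax risk, with their exact constants.
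\end{abstract}

\section{Introduction}\label{sec1}

Feature allocation models describe data in which each individual carries a finite set of attributes, such as the variants in a genome or the species found in a trap. In the Bernoulli product model, individual $i$ is a sequence $Y_i=(Y_{i,j})_{j\ge1}$, where all the $Y_{i,j}$ are independent and $Y_{i,j}$ is Bernoulli with unknown parameter $p_j$. Let $X_{n,j}=\sum_{i\le n}Y_{i,j}$ be the frequency of feature $j$ among $n$ individuals, and let $K_{n,r}$ be the number of features with frequency $r$. The missing mass
\[
M_n=\sum_{j\ge1}p_j\,\I\{X_{n,j}=0\}
\]
is the conditional expected number of new features in individual $n+1$. It measures the return on further sampling, which is a central question in the design of sequencing studies (\citet{Ion09}, \citet{Zou16}).

The standard estimator is the Good-Turing estimator $\hat M_n=K_{n,1}/n$ (\citet{Goo53}, \citet{Cha17}). \citet{Aye19a} analysed it over the class $\Pcr_W$ of sequences $\mathbf p=(p_j)_{j\ge1}$ with $\sum_jp_j\le W$. For an estimator $\tilde M$ write
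\[
R_n(\tilde M;\mathbf p)=\E(\tilde M-M_n)^2,\qquad
\bar R_n(\tilde M;W)=\sup_{\mathbf p\in\Pcr_W}R_n(\tilde M;\mathbf p),\qquad
R_n^*(W)=\inf_{\tilde M}\bar R_n(\tilde M;W).
\]
Their Theorem 2.1 states that, for $n\ge2$,
\begin{equation}\label{eq:old}
\frac{2W}{9(3n+1)}-\frac{14}{n^2}\le R_n^*(W)\le\bar R_n(\hat M_n;W)\le\frac{2n+1}{n(n+1)}W+\frac{W^2}{n^2}.
\end{equation}
For fixed $W$ this gives the rate $W/n$, with a constant between $2/27$ and $2$. It does not give the rate when $W$ is much larger than $n$. That is the usual situation in genetics, since $\sum_jp_j$ is the mean number of variants per individual.

To our knowledge \eqref{eq:old} has not been improved. \citet{Aye19b} study consistency in the same model under a multiplicative loss. \citet{Eri26} bounds, up to constant factors, the minimax risk of predicting the number of new features in a Poissonized model where each individual has a bounded number of possibly dependent features. More is known for multinomial species sampling, where the total mass is exactly one. There \citet{Raj17} found the rate $1/n$, \citet{Ach18} placed the constant between approximately $0.570$ and $0.608$, and \citet{Yi26} recently proved that the upper value is correct, so that the Good-Turing estimator is minimax to first order. For its efficiency in Poisson mixtures see \citet{Zha05}. None of these results determines the dependence of $R_n^*(W)$ on $W$.

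In this paper we prove that
\begin{equation}\label{eq:intro}
R_n^*(W)=(1+o(1))\max\Big\{\frac Wn,\ \frac{4W^2}{16^n}\Big\}\qquad\text{as }nW\to\infty,
\end{equation}
with no other condition on $n$ and $W$. In particular, the term $W^2/n^2$ in \eqref{eq:old} is a defect of the Good-Turing estimator and can be made exponentially small. We give finite-sample bounds that improve both sides of \eqref{eq:old} for every $n$ and $W$, and we identify the exact range of $W$ in which $\hat M_n$ is asymptotically minimax. Where the first term of \eqref{eq:intro} dominates, we also obtain a second-order expansion.

Section \ref{sec2} introduces the estimators and contains the first-order results. Section \ref{sec3} gives the second-order expansion, Section \ref{sec4} compares the bounds numerically, and Section \ref{sec5} lists what remains open. All proofs are in Appendix \ref{app}.

\section{Chebyshev estimators for $M_n$}\label{sec2}

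Throughout, $q=1-p$, $T_k$ is the Chebyshev polynomial defined by $T_k(\cos x)=\cos kx$, and
\[
b_n=2^{1-2n},\qquad W_n=\frac1{nb_n^2}=\frac{16^n}{4n}.
\]
Limits are taken along arbitrary sequences of pairs $(n,W)$, and $x\simeq y$ means $x/y\to1$.

We allow $p_j\in[0,1]$ and real-valued estimators. Requiring $p_j\in(0,1)$ and $\tilde M\ge0$, as in \citet{Aye19a}, gives the same minimax risk. Indeed, truncating an estimator to $[0,W]$ cannot increase its loss, and the risk of a bounded estimator is continuous in $\mathbf p$ for the $\ell^1$ norm.

Let $\Qcr_n$ be the set of polynomials $Q(p)=\prod_{i=1}^n(x_i-p)$ with $x_1,\dots,x_n\in[0,1]$. Given $Q\in\Qcr_n$, let $J$ be a sum of independent Bernoulli variables with parameters $1-x_1,\dots,1-x_n$, and set
\begin{equation}\label{eq:est}
\hat M_n^Q=\sum_{r=1}^n(-1)^{r-1}c_r\binom nr^{-1}K_{n,r},\qquad c_r=\Prob(J\ge r).
\end{equation}

\begin{prop}\label{prop:risk}
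Let $Q\in\Qcr_n$ and $\mathbf p\in\Pcr_W$. Then $\E(\hat M_n^Q-M_n)=-\sum_jp_jQ(p_j)$, and
\begin{equation}\label{eq:risk}
R_n(\hat M_n^Q;\mathbf p)\le\frac1n\sum_{j\ge1}p_j\big\{v_Q(p_j)+nWQ(p_j)^2\big\},
\end{equation}
where $v_Q(p)=npq^n+n\sum_{r=1}^nc_r^2\binom nr^{-1}p^{r-1}q^{n-r}$.
\end{prop}

See Appendix \ref{app:risk} for the proof. The polynomial $-Q$ is the bias per unit of mass. Because its roots lie in $[0,1]$, the coefficients $c_r$ are probabilities, and this controls the variance.

\subsection{Interpretation and choice of $Q$}

The choice $Q(p)=(-p)^kq^{n-k}$ gives $J=k$. For $k=1$ this is the Good-Turing estimator. For larger $k$ it gives the alternating bias corrections known in species sampling from \citet{Cha88}, \citet{Zha07} and \citet{Lee25}. Hence \eqref{eq:est} truncates the alternating series at a random point, as \citet{Orl16} did for the Good-Toulmin series. The use of Chebyshev polynomials to reduce bias in problems about unseen symbols is familiar from \citet{Wu19}.

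Our first choice is the element of $\Qcr_n$ with the smallest uniform norm on $[0,1]$,
\[
Q^\circ(p)=b_nT_n(1-2p)=b_n\sum_{k=0}^n\binom{2n}{2k}(-p)^kq^{n-k}.
\]
The second expression is the real part of $b_n(\sqrt q+i\sqrt p)^{2n}$. Since $Q(p)=\E[(-p)^Jq^{n-J}]$ for every $Q\in\Qcr_n$, it identifies the law of $J$, and the estimator is
\[
\hat M_n^\circ=\sum_{r=1}^n(-1)^{r-1}\Big\{2^{1-2n}\sum_{k=r}^n\binom{2n}{2k}\Big\}\binom nr^{-1}K_{n,r}.
\]

The variance and the squared bias of $\hat M_n^\circ$ are both nearly maximal when all features are very rare. Its worst-case risk is therefore close to the sum of the two terms in \eqref{eq:intro}. To obtain their maximum, we suppress the bias near $p=0$ while barely increasing it elsewhere. For $n\ge17$ let $\rho=1-4/\sqrt n$ and $m=\lfloor(n-1)/3\rfloor$, and define
\begin{equation}\label{eq:taper}
G(z)=\Big\{(1-z)\sum_{k=0}^{m-1}\rho^kz^k\Big\}^3=\sum_{k=0}^{3m}g_kz^k,\qquad
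Q^\star(p)=b_n\sum_{k=0}^{3m}g_kT_{n-k}(1-2p).
\end{equation}
This is a polynomial of Bernstein--Szeg\H{o} type (\citet{Sze75}). Lemma \ref{lem:taper} shows that it belongs to $\Qcr_n$, and we denote the resulting estimator by $\hat M_n^\star$. Neither $\hat M_n^\circ$ nor $\hat M_n^\star$ depends on $W$.

\subsection{Optimality of $\hat M_n^\circ$ and $\hat M_n^\star$}

Let $-a=-2.3381\ldots$ be the largest zero of the Airy function $\Ai$, and put $\kappa=4^{1/3}a=3.7115\ldots$. We begin with bounds that hold at every sample size.

\begin{thm}\label{thm:finite}
Let $n\ge1$ and $W>0$. Then
\begin{itemize}
\item[i)] with $\varepsilon_n=\min\{1/e,\,6/n^2\}$,
\begin{equation}\label{eq:upper}
\bar R_n(\hat M_n^\circ;W)\le(1+\varepsilon_n)\frac Wn+\frac{4W^2}{16^n};
\end{equation}
\item[ii)]
\begin{equation}\label{eq:lower1}
R_n^*(W)\ge\max\Big\{\frac{W^2}{2nW+60},\ \frac Wn\Big(1-\frac{\kappa}{(nW)^{1/3}}\Big)\Big\};
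\end{equation}
\item[iii)] if $W\ge1$,
\begin{equation}\label{eq:lower2}
R_n^*(W)\ge\frac4{16^n}\Big(W-2-\sqrt{2W\log(W/b_n)}\Big)_+^2.
\end{equation}
\end{itemize}
\end{thm}

See Appendix \ref{app:finite} for the proof. The bounds \eqref{eq:upper} and \eqref{eq:lower1} are strictly better than their counterparts in \eqref{eq:old} for all $n$ and $W$. Part ii) uses populations of very rare features to reduce the problem to a single parameter, in the spirit of \citet{Raj17}. Part iii) uses two priors with matching moments, a method for which we refer to \citet{Wu19}, \citet{Pol19} and \citet{Yi26}. In our setting the two priors give exactly the same law to $(K_{n,1},\dots,K_{n,n})$, however large $W$ is.

The next theorem is our main result.

\begin{thm}\label{thm:main}
The minimax risk has the following properties.
\begin{itemize}
\item[i)] For all $n\ge1$ and $W>0$, the ratio of $R_n^*(W)$ to
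\[
\min\Big\{W^2,\frac Wn\Big\}+\frac{W^2}{16^n}
\]
lies between two positive absolute constants.
\item[ii)] If $nW\to\infty$, then
\begin{equation}\label{eq:main}
R_n^*(W)\simeq\max\Big\{\frac Wn,\ \frac{4W^2}{16^n}\Big\}.
\end{equation}
This value is attained by $\hat M_n^\star$ if $n\to\infty$, and by $\hat M_n^\circ$ if $n$ stays bounded.
\item[iii)] If $nW\to0$, then $R_n^*(W)\simeq W^2/4$.
\end{itemize}
\end{thm}

See Appendix \ref{app:main} for the proof. The two terms in \eqref{eq:main} are equal at $W=W_n$. Below this threshold the risk comes from sampling noise. Above it, the risk comes from non-identifiability: the expected counts $\E K_{n,r}$ determine the power sums $\sum_jp_j^k$ for $k\le n$, while $\E M_n$ also involves $k=n+1$.

\subsection{Connection to the Good-Turing estimator}

Theorem \ref{thm:main} allows us to say exactly when the singleton count is enough. Define
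\[
\Psi(c)=\max_{\lambda\ge0}\big\{(1+\lambda)e^{-\lambda}+c\lambda^2e^{-2\lambda}\big\},\qquad c\ge0.
\]

\begin{prop}\label{prop:GT}
Let $n\to\infty$ and $nW\to\infty$. Then $\bar R_n(\hat M_n;W)\simeq(W/n)\Psi(W/n)$. The ratio $\bar R_n(\hat M_n;W)/R_n^*(W)$ tends to one if and only if $\limsup W/n\le1/2$. It is bounded if and only if $W/n$ is bounded.
\end{prop}

See Appendix \ref{app:GT} for the proof. For fixed $W$, the Good-Turing estimator is thus minimax to first order, as it is for species sampling, with constant $1$ in place of $0.608\ldots$. The analogy fails once $W/n$ stays above a constant larger than $1/2$.

\section{A second-order expansion of the minimax risk}\label{sec3}

The constant $\kappa$ in \eqref{eq:lower1} is the best possible. This is part of the following expansion, which covers the range below $W_n$.

\begin{thm}\label{thm:second}
Fix $\delta\in(0,1)$. If $n\to\infty$, $nW\to\infty$ and $W\le(1-\delta)W_n$, then
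\[
R_n^*(W)=\frac Wn\Big\{1-\frac{\kappa+o(1)}{(nW)^{1/3}}+\frac{1+o(1)}{2n^2}\Big\}.
\]
In particular, for fixed $W$ we have $R_n^*(W)=W/n-(\kappa+o(1))W^{2/3}n^{-4/3}$.
\end{thm}

See Appendix \ref{app:second} for the proof. The negative term is the gain from knowing the bound $W$. It is obtained by adding to $\hat M_n^\star$ a correction that depends on $W$ and on the total count $\sum_jX_{n,j}$. The positive term comes from features with probability about $n^{-2}$, which are slightly less favourable than arbitrarily rare ones. The sum of the two terms changes sign when $W$ is of order $n^5$.

The link between second-order minimax risks and eigenvalue problems goes back to \citet{Lev80} and \citet{Bic81}; see \citet{Joh92} for Poisson means. \citet{Sud26} recently obtained a second-order constant of Airy type for randomized experiments. We claim no novelty for this one-dimensional mechanism. What has to be shown here is that it governs a random target, uniformly over the infinite-dimensional class $\Pcr_W$.

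\section{Numerical illustration}\label{sec4}

Table \ref{tab} evaluates the old and new finite-sample bounds for several cases with $W>n$. Already for $n=50$ and $W=2500$, the new upper and lower bounds are within $9\%$ of each other, while those in \eqref{eq:old} differ by a factor of about $700$.

\begin{table}[ht]
\centering\small
\caption{Bounds on $nR_n^*(W)/W$, rounded to three decimals.}\label{tab}
\medskip
\begin{tabular}{|rr|cc|cc|}\hline
& & \multicolumn{2}{c|}{Bounds \eqref{eq:old}} & \multicolumn{2}{c|}{Theorem \ref{thm:finite}}\\
$n$ & $W$ & lower & upper & lower & upper\\ \hline
20 & 50 & 0.059 & 4.452 & 0.629 & 1.015\\
20 & 400 & 0.071 & 21.952 & 0.814 & 1.015\\
50 & 2500 & 0.073 & 51.980 & 0.926 & 1.002\\
100 & 10000 & 0.074 & 101.990 & 0.963 & 1.001\\ \hline
\end{tabular}
\end{table}

\section{Concluding remarks}\label{sec5}

We have found the order of $R_n^*(W)$ for all $n$ and $W$, and its leading constant whenever $nW$ tends to zero or to infinity. Three questions are not settled here: i) the leading constant when $nW$ has a finite positive limit; ii) the second-order term at and above the threshold $W_n$; iii) the corresponding results for the total mass of the features observed exactly $r\ge1$ times.

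\appendix
\section{Appendix - Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:risk} and related results}\label{app:risk}

Put $\psi(0)=0$ and $\psi(r)=(-1)^{r-1}c_r/\binom nr$ for $1\le r\le n$. Then $\hat M_n^Q-M_n=\sum_jZ_j$, where the variables
\[
Z_j=\psi(X_{n,j})-p_j\I\{X_{n,j}=0\}
\]
are independent and $\sum_j\E|Z_j|<\infty$. By induction on $k$, using $p+q=1$,
\[
\sum_{r=1}^k(-1)^{r-1}p^rq^{n-r}=pq^n-p(-p)^kq^{n-k},\qquad0\le k\le n.
\]
Also $\E[(-p)^Jq^{n-J}]=\prod_i\{x_iq-(1-x_i)p\}=Q(p)$. Taking $k=J$ and averaging, we find that for $X$ Binomial with parameters $(n,p)$,
\begin{equation}\label{eq:mean}
\E\psi(X)=pq^n-pQ(p).
\end{equation}
Hence $\E Z_j=-p_jQ(p_j)$. The two terms of $Z_j$ are never both nonzero, so $\E Z_j^2=p_jv_Q(p_j)/n$. It follows that
\begin{equation}\label{eq:exact}
R_n(\hat M_n^Q;\mathbf p)=\frac1n\sum_jp_jv_Q(p_j)-\sum_jp_j^2Q(p_j)^2+\Big(\sum_jp_jQ(p_j)\Big)^2.
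\end{equation}
Dropping the middle term and applying the Cauchy--Schwarz inequality to the last gives \eqref{eq:risk}. \qed

\medskip
We now bound $v_Q$ and $Q^\star$ in terms of a common function. Let $\pi_k=\binom{n-1}kp^kq^{n-1-k}$, and for $n\ge4$ put
\[
h(p)=(1-\pi_0-\pi_1)^{1/2},\qquad\beta_n=\frac{n-2}{n-1},\qquad\alpha_n=\frac{n+1}{(n-1)^2}\sqrt{\frac2{\beta_n}}.
\]
Thus $h(p)^2$ is the probability of at least two successes in $n-1$ trials. Among these trials choose two disjoint groups of size $k=\lfloor(n-1)/2\rfloor\ge n/4$. Requiring a success in each group gives
\begin{equation}\label{eq:h}
h(p)\ge1-q^k\ge\frac{kp}{1+kp}\ge\frac{np}{np+4}.
\end{equation}

\begin{lemma}\label{lem:var}
Let $Q\in\Qcr_n$ satisfy $|Q(1)|\le1/n$. Then $v_Q\le1+1/e$ on $[0,1]$. If $n\ge4$, then also $v_Q\le1+\alpha_nh-\beta_nh^2$.
\end{lemma}

\begin{proof}
We can write
\[
v_Q(p)=npq^n+\sum_{r=1}^nd_r\pi_{r-1},\qquad d_r=rc_r^2\binom{n-1}{r-1}^{-2}.
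\]
Here $d_1\le1$, and $d_r\le r/(n-1)^2\le1/(n-1)$ for $2\le r\le n-1$. Since $c_n=\prod_i(1-x_i)=|Q(1)|$, we also have $d_n\le1/n$. The first claim follows from $npq^n\le1/e$.

For $n\ge4$, use instead $npq^n\le n\pi_1/(n-1)$ and $d_2\le2/(n-1)^2$ to obtain
\[
v_Q\le\pi_0+\pi_1+\frac{n+1}{(n-1)^2}\pi_1+\frac{h^2}{n-1}=1+\frac{n+1}{(n-1)^2}\pi_1-\beta_nh^2.
\]
The second claim follows because $h^2\ge\pi_2\ge\beta_n\pi_1^2/2$.
\end{proof}

\begin{lemma}\label{lem:taper}
For $n\ge17$ we have $Q^\star\in\Qcr_n$, and
\[
Q^\star(p)^2\le B_nb_n^2h(p)^3\quad\text{for }0\le p\le1,\qquad\text{where }B_n=\rho^{-3}(1+\rho^m)^6=1+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Since $g_0=1$ in \eqref{eq:taper}, the polynomial $Q^\star$ has degree $n$ and leading coefficient $(-1)^n$. For any complex $p$ we can write $1-2p=(z+z^{-1})/2$ with $0<|z|\le1$, and then
\begin{equation}\label{eq:BS}
Q^\star(p)=\frac{b_n}2\big\{z^nG(1/z)+z^{-n}G(z)\big\}.
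\end{equation}
The zeros of $G$ have modulus $1$ or $1/\rho$. Hence $G(z)=\prod_{i=1}^{3m}(1-\zeta_iz)$, where $|\zeta_i|\le1$ and the multiset of the $\zeta_i$ is invariant under conjugation. Recall that $|1-\zeta z|^2-|z-\bar\zeta|^2=(1-|\zeta|^2)(1-|z|^2)$. For $0<|z|<1$ this gives
\[
|z^{2n}G(1/z)|=|z|^{2n-3m}\prod_i|z-\bar\zeta_i|<\prod_i|1-\zeta_iz|=|G(z)|,
\]
so \eqref{eq:BS} does not vanish. Every zero of $Q^\star$ therefore corresponds to $|z|=1$, that is, to $p\in[0,1]$. This proves $Q^\star\in\Qcr_n$.

If $|z|=1$, then $|1-z|^2=4p$ and $|1-\rho z|^2=16/n+4\rho p\ge4\rho(p+4/n)$. By \eqref{eq:BS},
\[
\frac{Q^\star(p)^2}{b_n^2}\le|G(z)|^2=\Big|\frac{(1-z)(1-\rho^mz^m)}{1-\rho z}\Big|^6\le B_n\Big(\frac{np}{np+4}\Big)^3,
\]
and \eqref{eq:h} gives the stated bound. The estimate of $B_n$ follows from $\rho^m\le e^{-4m/\sqrt n}$.
\end{proof}

Put $\omega=W/W_n=nWb_n^2$. For large $n$ we have $|Q^\star(1)|\le1/n$, so \eqref{eq:risk} and the two lemmas give
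\begin{equation}\label{eq:star}
R_n(\hat M_n^\star;\mathbf p)\le\frac1n\sum_jp_j\big\{1+\alpha_nh_j-\beta_nh_j^2+\omega B_nh_j^3\big\},\qquad h_j=h(p_j),
\end{equation}
for all $W>0$ and $\mathbf p\in\Pcr_W$.

\subsection{Two lemmas for the lower bounds}

Call a \emph{population} a finite list of feature probabilities together with a number $d\ge0$, its \emph{diffuse mass}. The listed features are sampled as usual. The diffuse mass adds $d$ to $M_n$, and it adds an independent Poisson variable with mean $nd$ to $K_{n,1}$. The total mass of the population is $S=d+\sum_jp_j$. Write $\mathbf K=(K_{n,1},\dots,K_{n,n})$.

\begin{lemma}\label{lem:red}
Fix $n$ and $W$. There is a function $\varphi:\{0,1,\dots\}^n\to[0,W]$ such that $\E(\varphi(\mathbf K)-M_n)^2\le R_n^*(W)$ for every population with $S\le W$. Consequently, for any random population,
\begin{align}
\E|\varphi(\mathbf K)-M_n|&\le\sqrt{R_n^*(W)}+\E[S\,\I\{S>W\}],\label{eq:red1}\\
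\E(\varphi(\mathbf K)-M_n)^2&\le R_n^*(W)+\E[S^2\,\I\{S>W\}].\label{eq:red2}
\end{align}
\end{lemma}

\begin{proof}
For each $k$, take an estimator with values in $[0,W]$ and worst-case risk at most $R_n^*(W)+1/k$. Restrict it to the sequences in $\Pcr_W$ supported on $\{1,\dots,k\}$. Take its conditional expectation given the sufficient statistic $(X_{n,1},\dots,X_{n,k})$, and average the result over permutations of the $k$ coordinates. The target $M_n$ is a function of this statistic and of $\mathbf p$, and it is unchanged when both are permuted together. By Jensen's inequality, neither operation increases the worst-case risk.

We obtain a function $\varphi_k(\mathbf K)$, which we extend by zero where $\sum_rK_{n,r}>k$. A subsequence of $(\varphi_k)$ converges pointwise to some $\varphi$. For a finite list the risk is a finite sum, so $\varphi$ has the required property when $d=0$.

If $d>0$, replace the diffuse mass by $k$ features of probability $d/k$. As $k\to\infty$, their contribution to $\mathbf K$ converges in law to $(P,0,\dots,0)$, with $P$ Poisson of mean $nd$. Their contribution to $M_n$ converges in probability to $d$. Since $\mathbf K$ is discrete and the loss is bounded, the risk bound passes to the limit.

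For \eqref{eq:red1} and \eqref{eq:red2}, condition on the population, and note that $\varphi(\mathbf K)$ and $M_n$ both lie in $[0,S]$ when $S>W$.
\end{proof}

We use the following facts about the Airy function (\citet[Chapter 9]{Olv10}). It satisfies $\Ai''(x)=x\Ai(x)$, it is positive on $(-a,\infty)$, and $\Ai'<0$ on $[0,\infty)$. As $x\to\infty$ we have $\Ai'(x)/\Ai(x)\simeq-\sqrt x$, so that $\Ai$ decays faster than exponentially.

Let $r[\sigma',\sigma]$ be the minimax mean squared error for estimating $\theta\in[\sigma',\sigma]$ from one Poisson variable with mean $\theta$. The next lemma is an application of the weighted van Trees inequality (\citet{Gil95}), whose short proof we include.

\begin{lemma}\label{lem:poi}
For every $\sigma>0$,
\[
r[0,\sigma]\ge\max\Big\{\frac{\sigma^2}{2\sigma+60},\ \sigma-\kappa\sigma^{2/3}\Big\}.
\]
Moreover, $r[\sigma-\sigma^{3/4},\sigma]\ge\sigma-\kappa\sigma^{2/3}-o(1)$ as $\sigma\to\infty$.
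\end{lemma}

\begin{proof}
It suffices to consider estimators $\hat\theta$ with values in $[0,\sigma]$. Let $\Theta$ have density $u^2$, where $u\in C^1[0,\sigma]$ and $u(\sigma)=0$, and let $P_\theta(k)=e^{-\theta}\theta^k/k!$. The function $\theta u^2P_\theta(k)$ vanishes at both endpoints, and its derivative is $uP_\theta(k)\{(k-\theta)u+u+2\theta u'\}$. Integration by parts gives
\[
\E\Theta=\sum_{k\ge0}\int_0^\sigma(\hat\theta(k)-\theta)\,u\,\{(k-\theta)u+u+2\theta u'\}P_\theta(k)\D\theta.
\]
By the Cauchy--Schwarz inequality, the Bayes risk of $\hat\theta$ is at least
\begin{equation}\label{eq:vT}
\frac{(\E\Theta)^2}{\E\Theta+H}\ge\E\Theta-H,\qquad
H=\int_0^\sigma(u+2\theta u')^2\D\theta=4\int_0^\sigma\theta^2u'^2\D\theta-1.
\end{equation}
For $u$ proportional to $\theta(\sigma-\theta)$ we have $\E\Theta=\sigma/2$ and $H=15$. This gives the bound $\sigma^2/(2\sigma+60)$.

Next let $L=(2\sigma)^{2/3}$, so that $aL=\kappa\sigma^{2/3}$. We may assume $\sigma>aL$. Let $u(\theta)$ be the positive multiple of $\Ai((\sigma-\theta)/L-a)$ with $\int_0^\sigma u^2\D\theta=1$. Then $u(\sigma)=0$, $u(0)u'(0)>0$ and $4\sigma^2u''=(\sigma-\theta-aL)u$. Therefore
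\[
H\le4\sigma^2\int_0^\sigma u'^2\D\theta=-4\sigma^2u(0)u'(0)-\int_0^\sigma(\sigma-\theta-aL)u^2\D\theta\le\E\Theta-\sigma+aL.
\]
By \eqref{eq:vT}, the Bayes risk is at least $\sigma-aL$.

Under the same prior, since $\sigma^{3/4}/L$ is of order $\sigma^{1/12}$,
\[
\Prob(\Theta<\sigma-\sigma^{3/4})\le\frac{\int_{\sigma^{3/4}/L-a}^\infty\Ai(x)^2\D x}{\int_{-a}^0\Ai(x)^2\D x}=o(\sigma^{-2}).
\]
The loss is at most $\sigma^2$, so this event contributes $o(1)$ to the Bayes risk. The last claim follows.
\end{proof}

We also need the usual Poisson form of the Chernoff bound. If $\log\E e^{tV}\le w(e^t-1)$ for all $t\ge0$, then
\begin{equation}\label{eq:chernoff}
\Prob(V\ge w+x)\le\exp\Big\{-\frac{x^2}{2(w+x)}\Big\},\qquad x>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:finite}}\label{app:finite}

\emph{Part i).} We have $|Q^\circ|\le b_n\le1/n$ on $[0,1]$. Lemma \ref{lem:var} gives $v_{Q^\circ}\le1+1/e$, and for $n\ge4$ it also gives
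\[
v_{Q^\circ}-1\le\frac{\alpha_n^2}{4\beta_n}=\frac{(n+1)^2}{2(n-1)^2(n-2)^2}\le\frac6{n^2}.
\]
Since $\varepsilon_n=1/e$ for $n\le3$, the claim follows from \eqref{eq:risk}.

\medskip
\emph{Part ii).} Consider a population consisting only of a diffuse mass $\theta/n$, with $0\le\theta\le nW$. Then $nM_n=\theta$, the count $K_{n,1}$ is Poisson with mean $\theta$, and the other counts vanish. Lemma \ref{lem:red} gives $n^2R_n^*(W)\ge r[0,nW]$, and Lemma \ref{lem:poi} gives \eqref{eq:lower1}.

\medskip
\emph{Part iii).} Let $y_k=\sin^2(k\pi/(2n))$ for $0\le k<2n$, and define two probability measures on $[0,1]$ by
\[
\mu_+=\frac1n\sum_{k\text{ even}}\delta_{y_k},\qquad\mu_-=\frac1n\sum_{k\text{ odd}}\delta_{y_k}.
\]
The integral of $T_r(1-2p)$ against $\mu_+-\mu_-$ is $n^{-1}\sum_{k=0}^{2n-1}(-1)^k\cos(rk\pi/n)$. This equals $0$ for $0\le r<n$ and $2$ for $r=n$. Thus $\mu_+$ and $\mu_-$ agree on polynomials of degree less than $n$. One such polynomial is $q^n-b_nT_n(1-2p)$, and hence
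\begin{equation}\label{eq:gap}
\int q^n\D\mu_+-\int q^n\D\mu_-=2b_n.
\end{equation}

Put $x=\sqrt{2W\log(W/b_n)}$ and $w=W-1-x$. We may assume $w>1$, as otherwise \eqref{eq:lower2} is trivial. For $\mu\in\{\mu_+,\mu_-\}$, form a random population with diffuse mass $w\mu\{0\}$. Independently for each atom $y>0$ of $\mu$, include a Poisson number of features of probability $y$, with mean $w\mu\{y\}/y$. By Poisson thinning, $K_{n,1},\dots,K_{n,n}$ are independent Poisson variables, and
\[
\E K_{n,r}=w\binom nr\int p^{r-1}q^{n-r}\D\mu,\qquad\E M_n=w\int q^n\D\mu.
\]
So $\mathbf K$ has the same law under the two priors, while by \eqref{eq:gap} the means of $M_n$ differ by $2wb_n$. Under at least one of the priors, therefore, $\E|\varphi(\mathbf K)-M_n|\ge wb_n$.

It remains to control the total mass $S$. For $t\ge0$,
\[
\log\E e^{tS}=w\int\frac{e^{tp}-1}p\D\mu\le w(e^t-1),
\]
where the integrand equals $t$ at $p=0$. Apply the identity $\E[Pf(P)]=\E P\;\E f(P+1)$, valid for a Poisson variable $P$, to each atom. Together with \eqref{eq:chernoff} it gives
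\[
\E[S\,\I\{S>W\}]=w\int\Prob(S+p>W)\D\mu\le w\,\Prob(S>w+x)\le we^{-x^2/(2W)}\le b_n.
\]
By \eqref{eq:red1} we conclude that $\sqrt{R_n^*(W)}\ge(w-1)b_n$, which is \eqref{eq:lower2}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\emph{Part i).} The constant estimator $W/2$ has risk at most $W^2/4$. Together with \eqref{eq:upper}, this proves the upper bound. By \eqref{eq:lower1}, $R_n^*(W)\ge\min\{W^2,W/n\}/62$. If $W<100n$ this suffices, because then $W^216^{-n}\le7\min\{W^2,W/n\}$. If $W\ge100n$, then $\log(W/b_n)\le0.07W$, so the expression in parentheses in \eqref{eq:lower2} is at least $W/2$. In that case we also have $R_n^*(W)\ge W^216^{-n}$.

\medskip
\emph{Part ii).} The right side of \eqref{eq:main} equals $(W/n)\max\{1,\omega\}$. For pairs with $\omega\le1$, the lower bound follows from \eqref{eq:lower1}. For pairs with $\omega>1$ we have $W>W_n\ge4^n$. Hence $W^2\ge nW\to\infty$ and $\log(W/b_n)\le2\log W$, and the lower bound follows from \eqref{eq:lower2}.

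If $n$ is bounded, then $\omega\to\infty$, and \eqref{eq:upper} gives the matching upper bound. If $n\to\infty$, we use $0\le h_j\le1$ in \eqref{eq:star} to get
\[
\bar R_n(\hat M_n^\star;W)\le\frac Wn\big\{1+\alpha_n+(\omega B_n-\beta_n)_+\big\}\le\big(1+O(n^{-1/2})\big)\frac Wn\max\{1,\omega\},
\]
uniformly in $W$. Every sequence of pairs $(n,W)$ has a subsequence of one of these two kinds, so \eqref{eq:main} holds in general.

\medskip
\emph{Part iii).} Let $y=\varphi(0,\dots,0)$. Apply Lemma \ref{lem:red} to the empty population and to the population with diffuse mass $W$. This gives $y^2\le R_n^*(W)$ and $e^{-nW}(W-y)^2\le R_n^*(W)$. Therefore
\[
\frac{W^2}{(1+e^{nW/2})^2}\le R_n^*(W)\le\frac{W^2}4,
\]
and the claim follows. \qed

\subsection{Proof of Proposition \ref{prop:GT}}\label{app:GT}

For the Good-Turing estimator, $Q(p)=-pq^{n-1}$ and $v_Q(p)=q^{n-1}+npq^n$. With $\lambda=np$, both $v_Q(p)-(1+\lambda)e^{-\lambda}$ and $n^2Q(p)^2-\lambda^2e^{-2\lambda}$ tend to zero uniformly in $p\in[0,1]$. Indeed, the convergence is uniform for bounded $\lambda$, and $q^{n-1}\le e^{-\lambda/2}$ for $n\ge2$. Put $c=W/n$. Since $\Psi(c)\ge\max\{1,ce^{-2}\}$, inequality \eqref{eq:risk} gives $\bar R_n(\hat M_n;W)\le(1+o(1))\,c\,\Psi(c)$.

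Both terms in the definition of $\Psi$ decrease for $\lambda\ge1$, so $\Psi(c)$ is also the supremum over $\lambda\in(0,1]$. For such $\lambda$, take $\lfloor nW/\lambda\rfloor$ features of probability $p=\lambda/n$. Their total mass lies in $[W-1/n,W]$, so it is $(1-o(1))W$ uniformly in $\lambda$. The negative term in \eqref{eq:exact} has absolute value at most $Wn^{-3}$. Hence \eqref{eq:exact} gives the matching lower bound.

For $\lambda>0$, the inequality $(1+\lambda)e^{-\lambda}+c\lambda^2e^{-2\lambda}\le1$ is equivalent to $c\le e^\lambda(e^\lambda-1-\lambda)/\lambda^2$. The right side is increasing, with limit $1/2$ at zero. Thus $\Psi(c)=1$ if and only if $c\le1/2$. By Theorem \ref{thm:main},
\[
\frac{\bar R_n(\hat M_n;W)}{R_n^*(W)}\simeq\frac{\Psi(c)}{\max\{1,\,n^2b_n^2c\}}.
\]
Along a subsequence with $c\to c_0<\infty$, this tends to $\Psi(c_0)$. Along a subsequence with $c\to\infty$, the right side is at least $e^{-2}\min\{c,(nb_n)^{-2}\}$, which diverges. Both equivalences follow. \qed

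\subsection{Proof of Theorem \ref{thm:second}}\label{app:second}

Put $\tau=nW$. We have to prove that
\begin{equation}\label{eq:goal}
n^2R_n^*(W)=\tau-(\kappa+o(1))\tau^{2/3}+(1+o(1))\frac\tau{2n^2}.
\end{equation}

\emph{Lower bound.} Let $s=\tau-\tau^{3/4}-\tau^{3/5}$ and $q_0=1-n^{-2}$. For $t\in[0,\tau^{3/4}]$, consider the random population with diffuse mass $t/n$ and with $P$ features of probability $n^{-2}$, where $P$ is Poisson with mean $ns$. Then $nS=t+P/n$, and \eqref{eq:chernoff} gives
\[
\Prob(S>W)\le\Prob(P>ns+n\tau^{3/5})\le e^{-\tau^{1/5}/2}.
\]
Also $\E(nS)^4=O(\tau^4)$. By \eqref{eq:red2} and the Cauchy--Schwarz inequality, uniformly in $t$,
\begin{equation}\label{eq:low1}
\E_t\big(n\varphi(\mathbf K)-nM_n\big)^2\le n^2R_n^*(W)+o(1).
\end{equation}

Let $P_0$ be the number of the $P$ features that are not observed. The variables $P_0,K_{n,1},\dots,K_{n,n}$ are independent and Poisson. Only the law of $K_{n,1}$ depends on $t$, and its mean is $\theta=t+sq_0^{n-1}$. Moreover, $nM_n=t+P_0/n$ and $\E P_0=nsq_0^n$. With $\hat\theta=n\varphi(\mathbf K)-sq_0^n+sq_0^{n-1}$, the left side of \eqref{eq:low1} therefore equals
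\[
\E_t(\hat\theta-\theta)^2+\frac{sq_0^n}n.
\]
Averaging $\hat\theta$ over $K_{n,2},\dots,K_{n,n}$ gives an estimator of $\theta$ based on $K_{n,1}$ alone, whose risk is no larger. The parameter $\theta$ ranges over $[\sigma-\tau^{3/4},\sigma]$, where $\sigma=\tau^{3/4}+sq_0^{n-1}$ satisfies $\sigma\le\tau$ and $\sigma\to\infty$. By the last part of Lemma \ref{lem:poi},
\[
n^2R_n^*(W)\ge\tau^{3/4}+sq_0^{n-1}\Big(1+\frac{q_0}n\Big)-\kappa\tau^{2/3}-o(1).
\]
Now
\[
\log\Big\{q_0^{n-1}\Big(1+\frac{q_0}n\Big)\Big\}=-\frac{n-1}{n^2}+\frac1n-\frac1{2n^2}+O(n^{-3})=\frac1{2n^2}+O(n^{-3}).
\]
Since $s\simeq\tau$ and $\tau^{3/4}+s=\tau-o(\tau^{2/3})$, the lower bound in \eqref{eq:goal} follows.

\medskip
\emph{Upper bound.} Fix $\xi\in(0,\delta/4)$. We first construct a smooth, compactly supported function $f$ on the real line such that
\begin{equation}\label{eq:riccati}
f'(x)+f(x)^2\le x-a+2\xi\qquad\text{for all }x\ge0.
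\end{equation}
The function $F(x)=\Ai'(x-a+\xi)/\Ai(x-a+\xi)$ is smooth on $(-\xi,\infty)$ and satisfies $F'+F^2=x-a+\xi$. For $A>a$, choose a smooth function $\chi$ with values in $[0,1]$, supported in $[-\xi/2,2A]$, equal to one on $[0,A]$, and with $|\chi'|\le2/A$ on $[A,2A]$. Put $f=\chi F$. Then \eqref{eq:riccati} holds on $[0,A]$. For $x\ge A$,
\[
f'+f^2\le\chi\,(F'+F^2)+|\chi'F|\le x-a+\xi+O(A^{-1/2}),
\]
so \eqref{eq:riccati} holds on $[0,\infty)$ once $A$ is large enough.

From now on $C$ denotes constants that depend only on $\xi$, $\delta$ and $f$, and all error terms are uniform in $\mathbf p\in\Pcr_W$. Let $L=(2\tau)^{2/3}$ and $N=\sum_jX_{n,j}$, and consider the estimator
\[
\tilde M=\hat M_n^\star+\frac{g(N)}n,\qquad g(y)=-\sqrt L\,f\Big(\frac{\tau-y}L\Big).
\]
We have $|g|\le C\tau^{1/3}$, $|g'|\le C\tau^{-1/3}$ and $|g''|\le C/\tau$. Write
\[
\lambda_j=np_j,\qquad\theta=\E N=\sum_j\lambda_j\le\tau,\qquad\gamma=g'(\theta),\qquad\Delta=n(\hat M_n^\star-M_n).
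\]
As $N$ is a sum of independent Bernoulli variables, $\Var N\le\theta$ and $\E(N-\theta)^4\le\theta+3\theta^2$. By Taylor's formula, $n(\tilde M-M_n)$ is within distance $C$ in $L^2$ of
\[
U=\Delta+g(\theta)+\gamma(N-\theta).
\]
By \eqref{eq:star} and $\omega<1$ we have $\E U^2\le C\tau$. Since also $\gamma^2\Var N\le C\tau^{1/3}$, it follows that
\begin{equation}\label{eq:expand}
n^2R_n(\tilde M;\mathbf p)\le\E\Delta^2+2g(\theta)\E\Delta+2\gamma\Cov(\Delta,N)+g(\theta)^2+C\tau^{1/2}.
\end{equation}

We bound the two cross terms. Since $b_n^2=\omega/\tau\le1/\tau$, Proposition \ref{prop:risk} and Lemma \ref{lem:taper} give
\begin{equation}\label{eq:cross1}
|2g(\theta)\E\Delta|\le C\tau^{-1/6}\sum_j\lambda_jh_j^{3/2}.
\end{equation}
For $X$ Binomial with parameters $(n,p)$, we have $\Cov(\psi(X),X)=pq\,\frac{\mathrm d}{\mathrm dp}\E\psi(X)$. Hence, by \eqref{eq:mean},
\[
\Cov\big(\psi(X)-p\,\I\{X=0\},\,X\big)=pq^{n+1}-pq\,(pQ^\star(p))'.
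\]
Markov's inequality for polynomials states that, in the uniform norm on $[0,1]$, the derivative of a polynomial of degree $k$ is at most $2k^2$ times the polynomial. Thus $|(pQ^\star(p))'|\le2(n+1)^2b_n\sqrt{B_n}=o(1)$. By \eqref{eq:h} we also have $1-q^{n+1}\le\min\{1,2np\}\le9h(p)$. Summing over the features,
\begin{equation}\label{eq:cross2}
2\gamma\Cov(\Delta,N)\le2\gamma\theta+C\tau^{-1/3}\sum_j\lambda_jh_j+o(\tau^{2/3}).
\end{equation}
By Young's inequality, the sums in \eqref{eq:cross1} and \eqref{eq:cross2} together contribute at most $\sum_j\lambda_j(\xi h_j^2+C\tau^{-2/3})$. Inserting this and \eqref{eq:star} into \eqref{eq:expand}, we obtain
\begin{equation}\label{eq:collect}
n^2R_n(\tilde M;\mathbf p)\le\theta+2\gamma\theta+g(\theta)^2+\sum_j\lambda_j\Phi(h_j)+o(\tau^{2/3}),
\end{equation}
where $\Phi(h)=\alpha_nh-(\beta_n-\xi)h^2+\omega B_nh^3$.

Because $\omega\le1-\delta$, we have $\beta_n-\xi-\omega B_n\ge\delta/2$ for large $n$. Hence $\Phi(h)\le0$ for $2\alpha_n/\delta\le h\le1$. For smaller $h$ the cubic term is $O(n^{-3})$. Therefore
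\[
\max_{0\le h\le1}\Phi(h)\le\frac{\alpha_n^2}{4(\beta_n-\xi)}+O(n^{-3})=\frac{1+o(1)}{2(1-\xi)n^2}.
\]

Finally, put $x=(\tau-\theta)/L\ge0$. Then $\gamma=L^{-1/2}f'(x)$ and $2\tau=L^{3/2}$. Since $xf'(x)$ is bounded, \eqref{eq:riccati} gives
\[
\theta+2\gamma\theta+g(\theta)^2=\tau+L\{f'(x)+f(x)^2-x\}-2\sqrt L\,xf'(x)\le\tau-(a-2\xi)L+C\tau^{1/3}.
\]
Substituting the last two displays into \eqref{eq:collect} yields
\[
n^2R_n^*(W)\le\tau-(a-2\xi)(2\tau)^{2/3}+\frac{(1+o(1))\,\tau}{2(1-\xi)n^2}+o(\tau^{2/3}).
\]
Since $\xi$ is arbitrarily small, this is the upper bound in \eqref{eq:goal}. \qed

\end{document}
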